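\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vo}{Vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{\bf Dvoretzky's theorem for pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32T, 32U05, 32A25, 46B07, 52A23}

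\begin{abstract}
We prove that every bounded pseudoconvex domain in $\bC^n$ has, through any of its points, almost spherical
sections whose dimension is of order $\log n$. For balanced domains we also find the largest dimension in which
sections of bounded volume ratio are guaranteed. It is $\log_4 n+O(\log\log n)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bC^n$ be a bounded pseudoconvex domain, $0\in\Omega$. Does $\Omega$ have a linear section of high
dimension that resembles a ball? If $\Omega$ is convex, the answer is yes. This is Dvoretzky's theorem \cite{Dv61},
and according to Milman \cite{M71} the dimension of the section can be of order $\log n$. The starting point of
Milman's proof is John's maximal ellipsoid \cite{J48}.

Lempert has recently extended John's characterization of maximal ellipsoids to all bounded pseudoconvex $\Omega$
\cite{L26}. His ellipsoids, like ours, are hermitian and centered at $0$; that is, they are images of a unit ball
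under injective complex linear maps. What does not extend is that the maximal ellipsoid approximates the domain. For
instance, the volume of $\{(x,y)\in\bC^2:|xy|<1,\ |x|,|y|<R\}$ tends to infinity with $R$, while the volumes of its inscribed
ellipsoids stay bounded. We will show that on suitable sections approximation is restored, with no hypothesis beyond
pseudoconvexity, and in the same range of dimensions as for convex domains.

Subspaces will be complex linear subspaces. Let
\[
\Omega_0=\{z\in\bC^n:\lambda z\in\Omega\text{ for all }\lambda\in\bC,\ |\lambda|\le1\}.
\]
This set contains every ellipsoid inscribed in $\Omega$, and $\Omega$ is called balanced if $\Omega_0=\Omega$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Suppose $0<\var<1$, $k\ge1$, and
\[
n\ge(C/\var)^{k+1}.
\]
If $\Omega\subset\bC^n$ is a bounded pseudoconvex domain, $0\in\Omega$, then there are a $k$ dimensional subspace
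$V\subset\bC^n$ and a ball $B=\{z\in V:|z|<r\}$ contained in $\Omega$ such that

{\rm(a)} every point of $\partial B$ is within distance $r\sqrt\var$ of the set $\partial\Omega\cap(1+\var)B$;

{\rm(b)} $\vo(\Omega_0\cap V)\le\vo\big((1+\var)B\big)$.
\end{thm}

By (a), for fixed $k$ and $n\to\infty$ the rescaled sections converge to the unit ball of $\bC^k$ in the sense of
Carath\'eodory kernel convergence. When $\Omega$ is convex, (a) gives back the classical conclusion
$B\subset\Omega\cap V\subset(1+O(\var))B$, see the end of section 5.

Define the volume ratio of a bounded open neighborhood $D$ of $0$ in a $k$ dimensional space by
\[
\vr D=(\vo D/\vo E)^{1/2k},
\]
with $E\subset D$ an ellipsoid of maximal volume. For balanced $\Omega$ part (b) implies
$\vr(\Omega\cap V)\le1+\var$. If we only ask for bounded volume ratio, we can locate the critical dimension quite
precisely.

\begin{thm}\label{threshold}
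There is an absolute constant $C$ such that the following hold for $k\ge2$.

{\rm(a)} If $n\ge Ck^24^k$, then every bounded balanced pseudoconvex domain $\Omega\subset\bC^n$ has a $k$ dimensional
section with $\vr(\Omega\cap V)\le2$.

{\rm(b)} If $k\le n\le4^k/(3k^3)$ and $T<\infty$, then there is a bounded balanced pseudoconvex domain
$\Omega\subset\bC^n$ such that $\vr(\Omega\cap V)>T$ for all $k$ dimensional subspaces $V$.
\end{thm}

Thus, as $k$ passes $\log_4n+O(\log\log n)$, the volume ratio that can be guaranteed jumps from at most $2$ to infinity.
Nothing like this happens for balanced convex domains, whose $k$ dimensional sections all have volume ratio $\le\sqrt k$.

The last theorem explains why Theorem \ref{main} has the form it does.

\begin{thm}\label{limits}
Let $2\le k\le n$, $\var>0$, and $T<\infty$.

{\rm(a)} If the unit polydisc in $\bC^n$ has a $k$ dimensional section of volume ratio $\le1+\var$, then
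$2n\ge(1/4\var)^{k-1}$.

{\rm(b)} There is a bounded balanced pseudoconvex domain $\Omega\subset\bC^n$ such that
$E\subset\Omega\cap V\subset TE$ holds for no $k$ dimensional subspace $V$ and ellipsoid $E\subset V$.

{\rm(c)} There are a bounded balanced domain, and also a bounded pseudoconvex domain containing $0$, in $\bC^n$,
all of whose $k$ dimensional sections have volume ratio $>T$.
\end{thm}

So the order $k\approx\log n/\log(1/\var)$ in Theorem \ref{main} is optimal, although we do not determine the best
exponent between $k-1$ and $k+1$. Closeness in volume cannot be upgraded to a two sided inclusion, pseudoconvexity cannot be
dropped, and $\Omega_0$ cannot be replaced by $\Omega$.

Earlier work on nonconvex domains concerns quasi-normed spaces, see Dilworth, and Gordon and Lewis
\cite{Di85,GL91}. There the estimates depend on the constant in the quasi-triangle inequality, on which pseudoconvexity
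places no bound. Nor can one follow Milman, and take a uniformly distributed subspace in the coordinates of the maximal
ellipsoid; this already fails for a quadric, see the end of section 6.

The closest precursor is the paper \cite{KM26} of Klartag and Moshe. They prove that convex bodies in $\bR^n$ have
$\var$--spherical sections of real dimension $\ell$ once $n\ge(C/\var)^{\ell/2+1}$. With $\ell=2k$ this is the bound in
Theorem \ref{main}. We take two ideas from them. One is to obtain $V$ as the range of a random operator whose law is
adapted to the domain, and is invariant under rotations of the source. The other is a way to balance several domains
against each other (Proposition \ref{balance}). Their estimates come from the Brunn--Minkowski and triangle inequalities,
neither of which is available here. In place of the first we use a concentration inequality derived from H\"ormander's
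$L^2$ estimate. The second cannot be imitated directly, since a plurisubharmonic function is not bounded below by its values on
a net. We apply concentration instead to a Bergman kernel of the section. This kernel is Lipschitz on the sphere, controls the
volume, and by a theorem of Berndtsson \cite{B09} depends plurisubharmonically on the operator. The base $4$ in Theorem
\ref{threshold} reflects the dimension of the space of forms of degree $k$ in $k$ variables.

\section{Concentration for circular weights}

In this section $\Phi$ is a Borel function on $\bC^\nu$, comparable to $|a|^p$ for some $p>0$, in the sense that
$c|a|^p\le\Phi(a)\le c'|a|^p$ with positive constants $c,c'$. We write $\mu$ for the probability measure with density
proportional to $e^{-\Phi}$, and $\bE$, $\Var$ for expectation and variance. A function is circular if it is invariant under
$a\mapsto e^{it}a$, $t\in\bR$.

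\begin{prop}\label{conc}
Suppose $\Phi$ is circular and $\Phi=g^2+\Psi$, where $g$ and $\Psi$ are nonnegative plurisubharmonic functions. If
$b=(\bE g^2)^{1/2}$, then
\[
\mu\{|g-b|>t\}\le11e^{-t},\qquad t>0.
\]
\end{prop}

The point is that the right hand side involves neither $\nu$ nor $b$. That H\"ormander's estimate yields variance inequalities
in the presence of circular symmetry is known from the work of Cordero-Erausquin \cite{C05}, see also \cite{CK12}.
The passage from variance to tails, in the last step below, is standard \cite{GM83,AS94}.

\begin{proof}
Denote by $\partial_X$ the holomorphic derivative in the direction $X\in\bC^\nu$. First consider a smooth,
circular, strongly plurisubharmonic $\varphi$ with $e^{-\varphi}$ integrable, and let $\bE$ and $\Var$ refer for the moment to
this weight. We claim that if $f$ is smooth, real, and square integrable, and $\kappa$ is a continuous function, then
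\begin{equation}\label{poincare}
|\partial_Xf|^2\le\kappa\,\partial_X\bar\partial_X\varphi\ \text{ for all }X\qquad\text{implies}\qquad\Var f\le2\bE\kappa.
\end{equation}
We can assume $\bE f=0$ and $\bE\kappa<\infty$. The hypothesis says that the length of $\bar\partial f$ in the metric
$i\partial\bar\partial\varphi$ is $\le\sqrt\kappa$. H\"ormander's theorem, in the form of \cite[Chapter VIII, (6.1) Theorem]{De12},
therefore provides $u$ with $\bar\partial u=\bar\partial f$ and $\bE|u|^2\le\bE\kappa$. Write the square integrable
entire function $f-u$ as $c+F$, where $c$ is constant and $F(0)=0$. Averaging over the circles $\{e^{it}a\}$ gives
$\bE F=\bE F^2=0$. Thus the real and imaginary parts $F_1,F_2$ of $F$ satisfy $\bE F_1^2=\bE F_2^2$, and
\[
\bE|u|^2=|c|^2+\bE(f-F_1)^2+\bE F_2^2\ge\bE(f-F_1)^2+\bE F_1^2\ge\bE f^2/2.
\]
This proves \eqref{poincare}.

Next let $\psi_\eta$, $0<\eta<1$, be the usual radial mollifiers, $g_\eta=g*\psi_\eta$, and
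$\Phi_\eta=\Phi*\psi_\eta+\eta|a|^2$. Since $g_\tau$ is nonnegative and plurisubharmonic,
$\partial_X\bar\partial_X(g_\tau^2)\ge2|\partial_Xg_\tau|^2$. Convolution and Schwarz's inequality give
$\partial_X\bar\partial_X(g_\tau^2*\psi_\eta)\ge2|\partial_X(g_\tau*\psi_\eta)|^2$. Letting $\tau\to0$, and using that
$\Psi$ is plurisubharmonic, we find
\[
\partial_X\bar\partial_X\Phi_\eta\ge2|\partial_Xg_\eta|^2.
\]
Let $\chi(x)=x$ or $\chi(x)=e^{\lambda x/2}$, $\lambda\in\bR$. Then \eqref{poincare} applies with
$\varphi=\Phi_\eta$, $f=\chi(g_\eta)$, and $\kappa=\chi'(g_\eta)^2/2$. As $\eta\to0$, we have $\Phi_\eta\to\Phi$ and $g_\eta\to g$
pointwise, while $\Phi_\eta\ge\Phi$ and $g_\eta\le\text{const}\,(1+|a|)^{p/2}$. By dominated convergence, now with respect to $\mu$,
\[
\Var\chi(g)\le\bE\chi'(g)^2.
\]

The first choice of $\chi$ gives $\Var g\le1$, whence $0\le b-\bE g\le1$. The second shows that
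$\Lambda(\lambda)=\bE e^{\lambda(g-\bE g)}$ satisfies $(1-\lambda^2/4)\Lambda(\lambda)\le\Lambda(\lambda/2)^2$, and so
\[
\log\Lambda(\lambda)\le2\log\Lambda(\lambda/2)+\lambda^2/3,\qquad|\lambda|\le1.
\]
Since $\log\Lambda(\lambda)=O(\lambda^2)$ near $0$, iteration yields $\Lambda(\pm1)\le e^{2/3}<2$. Hence
$\mu\{|g-\bE g|>t\}\le4e^{-t}$ and $\mu\{|g-b|>t\}\le4e^{1-t}\le11e^{-t}$.
\end{proof}

The following is a version of the balancing scales of \cite[section 3]{KM26}.

\begin{prop}\label{balance}
Suppose $\Phi_1,\dots,\Phi_l$ are Borel functions on $\bC^\nu$, comparable to $|a|^p$ and positively homogeneous of degree $p$.
Then there are $c_i>0$ such that for the weight $\Phi=\sum c_i\Phi_i$
\[
\bE(c_i\Phi_i)=2\nu/(lp),\qquad i=1,\dots,l.
\]
\end{prop}

\begin{proof}
For $t\in\bR^l$ let $Z(t)=\int\exp(-\sum e^{t_i}\Phi_i)$. With $c_i=e^{t_i}$ we have
$\bE(c_i\Phi_i)=-\partial\log Z/\partial t_i$. If $s$ is added to each $t_i$, then $Z$ gets multiplied by $e^{-2\nu s/p}$.
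Hence $\sum\bE(c_i\Phi_i)=2\nu/p$. Furthermore, $Z(t)\le\text{const}\,\exp(-2\nu\max_it_i/p)$, so that $Z$ has a maximum on the
hyperplane $\sum t_i=0$. At the maximum all its partial derivatives are equal.
\end{proof}

\section{Two gauges of a pseudoconvex domain}

By a gauge we mean a plurisubharmonic function $H$ on $\bC^n$, comparable to $|z|$, such that $H(tz)=tH(z)$ for $t\ge0$.
It is balanced if even $H(\lambda z)=|\lambda|H(z)$ for $\lambda\in\bC$. In that case $|e^{f(z)}|H(z)=H(e^{f(z)}z)$ is
plurisubharmonic for every polynomial $f$, and therefore so is $\log H$.

Given a bounded pseudoconvex domain $\Omega\ni0$, for $z\in\bC^n$ let
\begin{gather*}
X(z)=\{0\}\cup\{x\in\bC\setminus\{0\}:z/x\notin\Omega\},\\
H(z)=\max\{\re x:x\in X(z)\},\qquad h(z)=\max\{|x|:x\in X(z)\}.
\end{gather*}

\begin{prop}\label{gauges}
$H$ is a gauge, $h$ is a balanced gauge, $h(z)=\max_{|\lambda|=1}H(\lambda z)$, and $\Omega_0=\{h<1\}$.
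\end{prop}

\begin{proof}
The set $X(z)$ is compact, and lies between two discs about $0$ whose radii are fixed positive multiples of $|z|$. Also
$X(\lambda z)=\lambda X(z)$. This gives everything but plurisubharmonicity.

The open set $W=\{(z,x):x\notin X(z)\}$ is biholomorphic to $\Omega\times(\bC\setminus\{0\})$, hence pseudoconvex. Now
$\dist(x,X(z))$ is the distance from $(z,x)$ to $\partial W$ in the complex direction of the last coordinate, and so
$-\log\dist(x,X(z))$ is plurisubharmonic on $W$ \cite[Chapter I, (7.2) Theorem]{De12}. As $t\to+\infty$, locally uniformly in $z$,
\[
\dist(t,X(z))=t-H(z)+O(1/t),\qquad t\log t-t\log\dist(t,X(z))\to H(z).
\]
Therefore $H$ is plurisubharmonic. So is $h$, being an upper semicontinuous supremum of plurisubharmonic functions.
\end{proof}

Let $S\subset\bC^k$ be the unit sphere and $\sigma$ its invariant probability measure. Distances on $S$ are geodesic distances.
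Write $\Gamma(\theta,\rho)\subset S$ for the open cap of center $\theta$ and radius $\rho\le\pi$, and $\sigma_\rho$ for its
measure. From $\sin ts\ge t\sin s$ ($0\le t\le1$, $0\le s\le\pi$) we obtain
\begin{equation}\label{caps}
\sigma_{t\rho}\ge t^{2k-1}\sigma_\rho,\qquad\sigma_\rho\ge(\rho/\pi)^{2k-1}.
\end{equation}
By a $\rho$--net we mean a maximal subset of $S$ with mutual distances $\ge\rho$. Its $\rho$--neighborhood is $S$, and
by \eqref{caps} it has at most $(2\pi/\rho)^{2k-1}$ elements.

\begin{prop}\label{dense}
Let $0<\delta<1$, $\rho=\sqrt\delta$, $m\ge k/\delta$, and let $\cN$ be a $\rho$--net. Suppose that $v$ is a gauge on $\bC^k$ and,
with some $M>0$,
\[
\frac M4\le\fint_{\Gamma(y,2\rho)}v^{2m}\,d\sigma\le\frac{9M}4\qquad\text{for all }y\in\cN.
\]
Then every point of $S$ is within distance $3\rho$ of a point $\theta'\in S$ where $v(\theta')\ge e^{-3\delta}\max_Sv$.
\end{prop}

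\begin{proof}
We start by showing
\begin{equation}\label{submean}
v(\theta)\cos\rho\le\fint_{\Gamma(\theta,\rho)}v\,d\sigma,\qquad\theta\in S.
\end{equation}
The function $\lambda\mapsto v(\lambda\theta)$ is subharmonic and positively homogeneous on $\bC$, hence convex: both
subharmonicity and convexity mean that its restriction $w$ to the unit circle satisfies $w''+w\ge0$ as a distribution. Write the points of
the cap as $\lambda\theta+\zeta$, with $\zeta$ orthogonal to $\bC\theta$ and $\re\lambda>\cos\rho$. The cap and $\sigma$ are
invariant under $\zeta\mapsto e^{it}\zeta$ and under $\lambda\mapsto\bar\lambda$. By plurisubharmonicity the average of
$v(\lambda\theta+\zeta)$ is at least that of $v(\lambda\theta)$, and by convexity this is at least the average of
$v\big((\re\lambda)\theta\big)$. Hence \eqref{submean} follows.

Each $\Gamma(\theta,\rho)$ is contained in some $\Gamma(y,2\rho)$, $y\in\cN$. Thus \eqref{caps}, \eqref{submean}, and Jensen's
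inequality imply $(\cos\rho\,\max_Sv)^{2m}\le2^{2k-1}\cdot9M/4$. On the other hand, each $\Gamma(y,2\rho)$ contains a $\theta'$ with
$v(\theta')^{2m}\ge M/4$. Since $\cos\rho\ge e^{-\delta}$,
\[
\max_Sv/v(\theta')\le e^\delta(9\cdot2^{2k-1})^{1/2m}\le e^\delta18^{\delta/2}\le e^{3\delta}.\qedhere
\]
\end{proof}

\section{Bergman kernels of sections}

Fix a balanced gauge $h$ on $\bC^n$ and integers $1\le m\le d$. Let $L$ be the space of linear maps $\bC^k\to\bC^n$,
with the Hilbert--Schmidt norm $|A|$, and $\cP_d$ the space of homogeneous polynomials of degree $d$ on $\bC^k$. Recall that
\[
N_d=\dim\cP_d=\binom{d+k-1}{k-1},\qquad\int_S|\theta_1|^{2d}\,d\sigma(\theta)=\frac1{N_d}.
\]
For $A\in L$, $q\in\cP_d$, and $\xi$ in the dual $\cP_d^*$, define
\[
\|q\|_A^2=\int_S|q(\theta)|^2h(A\theta)^{-2m}\,d\sigma(\theta)\in[0,\infty],\qquad
\|\xi\|_A=\sup\{|\xi(q)|:\|q\|_A\le1\},
\]
with the convention $0\cdot\infty=0$. The $q$ of finite norm form a Hilbert space, which is all of $\cP_d$ if $A$ is injective. In any case
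$\|\xi\|_A$ is a hermitian seminorm on $\cP_d^*$. With $\ev_\theta\in\cP_d^*$ denoting evaluation at $\theta\in S$, the
Bergman kernel on the diagonal is
\[
\beta(A,\theta)=\|\ev_\theta\|_A^2.
\]
Directly from the definition, for $\lambda\in\bC$ and unitary operators $U$ on $\bC^k$,
\begin{equation}\label{equiv}
\beta(\lambda A,\theta)=|\lambda|^{2m}\beta(A,\theta),\qquad\beta(AU,\theta)=\beta(A,U\theta),\qquad
\beta(A,\theta)\le\text{const}\,|A|^{2m}.
\end{equation}

\begin{prop}\label{bergman}
{\rm(a)} For each $\xi\in\cP_d^*$ the function $A\mapsto\|\xi\|_A$ is plurisubharmonic on $L$.

{\rm(b)} $\beta(A,\theta)\ge N_{d-m}\,h(A\theta)^{2m}$.

{\rm(c)} For each $y\in S$ the function $\int_S\beta(A,\theta)\,d\sigma(\theta)-\beta(A,y)/N_d$ of $A$ is nonnegative and
plurisubharmonic.
\end{prop}

\begin{proof}
(a) We use the following case of Berndtsson's theorem \cite[Theorem 1.2]{B09}. Suppose $\phi$ is smooth and
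plurisubharmonic on $L\times(\bC^k\setminus\{0\})$, and $\phi(A,\lambda z)=\phi(A,z)+(d+k)\log|\lambda|^2$. Then the metric
$\int_S|q|^2e^{-\phi(A,\cdot)}\,d\sigma$ on the trivial bundle $L\times\cP_d\to L$ has Nakano semipositive curvature. (Here $\phi$
defines a semipositive metric on $\cO(d+k)$ over $L\times\bP_{k-1}$, and $\cP_d$ is the space of sections of
$K_{\bP_{k-1}}\otimes\cO(d+k)$.) The dual metric is then Griffiths seminegative, and so the dual norm of a fixed $\xi$ is a
plurisubharmonic function of $A$.

Let $\gamma$ be the standard Gaussian measure on $L$, and for $\eta>0$ put
\[
u_\eta(A,z)=\int_L\log h\big((A+\eta G)z\big)\,d\gamma(G),\qquad z\ne0.
\]
This is plurisubharmonic in $(A,z)$, and $u_\eta(A,\lambda z)=u_\eta(A,z)+\log|\lambda|$. It is also the average of
$\log h$ with respect to a radial Gaussian measure on $\bC^n$, centered at $Az$ and of width $\eta|z|$. Hence it is smooth, and decreases to $\log h(Az)$ as
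$\eta\searrow0$. Apply the theorem with $\phi=2mu_\eta+(d+k-m)\log|z|^2$. For fixed $A$ the closed unit balls of the resulting
norms on $\cP_d$ are compact and, by monotone convergence, decrease to $\{q:\|q\|_A\le1\}$. Therefore the dual norms of $\xi$
decrease to $\|\xi\|_A$, and (a) follows.

(b) This is a sharp estimate of Ohsawa--Takegoshi type, and we prove it by scaling, in the manner of Berndtsson and Lempert
\cite{BL16}. By \eqref{equiv} we can assume that $\theta=e=(1,0,\dots,0)$. We can also assume $Ae\ne0$. Let
$D_t=\diag(1,t,\dots,t)$. By (a) and \eqref{equiv}, $\beta(AD_t,e)$ is a subharmonic function of $t\in\bC$ that depends on $|t|$ only.
Hence $\beta(A,e)\ge\beta(AD_0,e)$. But $h(AD_0z)=|z_1|h(Ae)$, so that $q=z_1^d$ has
$\|q\|_{AD_0}^2=h(Ae)^{-2m}/N_{d-m}$, while $q(e)=1$.

(c) Choose a basis $q_j$ of $\cP_d$, orthonormal in $L^2(\sigma)$, such that all $q_j$ but the first vanish at $y$. Then
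$|q_1(y)|^2=\sum|q_j(y)|^2=N_d$. If $\xi_j$ is the dual basis, $\ev_\theta=\sum q_j(\theta)\xi_j$. Consequently
\[
\int_S\beta(A,\theta)\,d\sigma(\theta)=\sum_j\|\xi_j\|_A^2,\qquad\beta(A,y)=N_d\|\xi_1\|_A^2,
\]
and (c) follows from (a).
\end{proof}

The next result says that if the Bergman kernel is roughly constant on a net, then $h(A\theta)$ cannot be small on a large set.

\begin{prop}\label{volume}
Let $\cN'$ be a $1/(10d)$--net, $A\in L$ injective, and $s=\max_{\theta\in S}h(A\theta)$. Suppose that with some $M>0$
\[
\big|\sqrt{\beta(A,y)/M}-1\big|\le1/5\qquad\text{for all }y\in\cN'.
\]
Then
\[
\int_S\Big(\frac s{h(A\theta)}\Big)^{2m}d\sigma(\theta)\le\frac{4N_d}{N_{d-m}}.
\]
\end{prop}

\begin{proof}
Write $\beta=\beta(A,\cdot)$ and $K=\max_S\sqrt\beta$. If $\|q\|_A\le1$, then $|q|\le K$ on $S$. On a great circle $q$ is a
trigonometric polynomial of degree $\le d$, so by Bernstein's inequality it has Lipschitz constant $\le Kd$. The same is then true of
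$\sqrt\beta$, the supremum of such $|q|$. It follows that $K\le6\sqrt M/5+K/10$, whence
\[
K\le\tfrac43\sqrt M,\qquad\min_S\sqrt\beta\ge\tfrac45\sqrt M-K/10\ge\tfrac23\sqrt M\ge K/2.
\]
Now $\beta$ is the sum of $|q|^2$ over an orthonormal basis of $(\cP_d,\|\ \|_A)$. Therefore
\[
N_d=\int_S\beta(\theta)h(A\theta)^{-2m}\,d\sigma(\theta)\ge\frac{K^2}4\int_Sh(A\theta)^{-2m}\,d\sigma(\theta).
\]
Since $K^2\ge N_{d-m}s^{2m}$ by Proposition \ref{bergman}(b), we are done.
\end{proof}

\section{The proofs of Theorems 1.1 and 1.2(a)}

Let $H,h$ be the gauges of $\Omega$ from Proposition \ref{gauges}. If $A\in L$ is injective and $s=\max_Sh(A\theta)$, set
$V=A\bC^k$ and $E=\{Az/s:|z|<1\}$. The ellipsoid $E$ is inscribed in $\Omega_0$, and integration in polar coordinates gives
\begin{equation}\label{polar}
\frac{\vo(\Omega_0\cap V)}{\vo E}=\int_S\Big(\frac s{h(A\theta)}\Big)^{2k}d\sigma(\theta).
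\end{equation}
We will choose $A$ at random, according to a measure $\mu$ on $L\approx\bC^{nk}$ as in section 2. Almost every $A$ is injective, since
$n\ge k$. The weight $\Phi$, and with it $\mu$, will be invariant under $A\mapsto AU$ for all unitary $U$. In particular, $\Phi$ will be circular.

\begin{proof}[Proof of Theorem \ref{threshold}(a)]
Take $m=d=k$ in section 4, and
\[
\Phi(A)=c\int_S\beta(A,\theta)\,d\sigma(\theta).
\]
By \eqref{equiv} and Proposition \ref{bergman}(b) this function is invariant, homogeneous of degree $2k$, and comparable to $|A|^{2k}$.
Choose $c>0$ as in Proposition \ref{balance}, with $l=1$, so that $\bE\Phi=n$. By invariance $\bE\,c\beta(A,y)$ is independent of $y\in S$, and so it
also equals $n$. In view of Proposition \ref{bergman}(a),(c), we can apply Proposition \ref{conc} to
$g=(c\beta(A,y)/N_k)^{1/2}$, for which $b=(n/N_k)^{1/2}$. Thus $|g/b-1|\le1/5$ except on a set of measure $\le11e^{-b/5}$.

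We have $N_k=\frac12\binom{2k}k\le4^k/(2\sqrt{\pi k})$, whence $b\ge\sqrt C\,k^{5/4}$. A $1/(10k)$--net has at most
$(20\pi k)^{2k-1}$ points. If $C$ is large enough, then $11(20\pi k)^{2k-1}e^{-b/5}<1$ for all $k\ge2$, and so there is an injective $A$
that satisfies the hypothesis of Proposition \ref{volume}. For this $A$ the ratio \eqref{polar} is at most $4N_k\le4^k$. As
$\Omega_0=\Omega$, this implies $\vr(\Omega\cap V)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
\delta=\var/100,\qquad\rho=\sqrt\delta,\qquad m=\lceil k/\delta\rceil,\qquad d=2m.
\]
Fix a $\rho$--net $\cN$ and a $1/(10d)$--net $\cN'$. With the gauges $H_1(z)=|z|$ and $H_2=H$ put
\[
\Phi_i(A)=\int_SH_i(A\theta)^{2m}\,d\sigma(\theta)\quad(i=1,2),\qquad\Phi_3(A)=\int_S\beta(A,\theta)\,d\sigma(\theta).
\]
All three are plurisubharmonic, invariant, positively homogeneous of degree $2m$, and comparable to $|A|^{2m}$. Let
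$\Phi=\sum c_i\Phi_i$ be the weight of Proposition \ref{balance}. By invariance, for every $\theta\in S$
\[
\bE\,c_1H_1(A\theta)^{2m}=\bE\,c_2H_2(A\theta)^{2m}=\bE\,c_3\beta(A,\theta)=M,\qquad M=\frac{nk}{3m}\ge\frac{n\delta}6.
\]

We apply Proposition \ref{conc} to two kinds of functions. The first kind is
\[
g(A)=\Big(c_i\int_{\Gamma(y,2\rho)}H_i(A\theta)^{2m}\,d\sigma(\theta)\Big)^{1/2},\qquad i=1,2,\quad y\in\cN.
\]
By Minkowski's inequality the norm of $H_i(A\,\cdot)$ in $L^{2m}(\Gamma(y,2\rho))$ is plurisubharmonic in $A$. Hence so is $g$, a
multiple of its $m$'th power. The difference $\Phi-g^2$ consists of an integral over the complement of the cap and two of the $c_j\Phi_j$, so it is
nonnegative and plurisubharmonic. Here $b^2=M\sigma_{2\rho}$. The second kind is
\[
g(A)=\big(c_3\beta(A,y)/N_d\big)^{1/2},\qquad y\in\cN',
\]
which is admissible by Proposition \ref{bergman}(a),(c). Here $b^2=M/N_d$. Now by \eqref{caps}, and since $d/k\le4/\delta$,
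\[
\sigma_{2\rho}\ge3^{-k}\delta^{k-1/2},\qquad
N_d=\frac k{d+k}\binom{d+k}k\le e^k(1+d/k)^{k-1}\le14^k\delta^{1-k}.
\]
With $C'=C/100$ we have $n\ge(C'/\delta)^{k+1}$. Therefore in both cases
\[
b^2\ge(C'/6)(C'/14)^k\delta^{-1/2}.
\]
At the same time, the logarithm of the number of our functions $g$ is $O(k\log(k/\delta))$, with an absolute constant. If $C$ is large enough, the sum of the
bounds $11e^{-b/5}$ is therefore less than $1$, for all $k$ and $\delta$. So there is an injective $A$ such that $|g(A)/b-1|\le1/5$ for every one of these $g$.

Propositions \ref{dense} and \ref{volume} now apply to $v=H_i\circ A$ and to $A$. Their conclusions are not affected if $A$ is multiplied by a
positive number. So we can normalize $A$ by
\[
\max_Sh(A\theta)=\max_SH(A\theta)=1;
\]
the two maxima agree by Proposition \ref{gauges}. Let $r$ and $R$ be the minimum and maximum of $|A\theta|$ over $S$. We have obtained that
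within distance $3\rho$ of any $\theta\in S$ there are $\theta',\theta''\in S$ with
\begin{equation}\label{contact}
H(A\theta')\ge e^{-3\delta},\qquad|A\theta''|\ge e^{-3\delta}R,
\end{equation}
and that
\begin{equation}\label{moment}
\int_Sh(A\theta)^{-2m}\,d\sigma(\theta)\le\frac{4N_{2m}}{N_m}=4\prod_{j=1}^{k-1}\frac{2m+j}{m+j}\le4^k.
\end{equation}

Take for $\theta$ an eigenvector of $A^*A$ with eigenvalue $r^2$. The component of $\theta''$ orthogonal to $\bC\theta$ has length $\le3\rho$,
whence $|A\theta''|^2\le r^2+9\delta R^2$. By \eqref{contact} $r^2\ge(1-15\delta)R^2$, and since $\delta<1/100$,
\[
R\le(1+10\delta)r.
\]
Thus $B=\{z\in V:|z|<r\}$ satisfies $B\subset E\subset\Omega$ and $E\subset(1+10\delta)B$. By \eqref{moment} and Jensen's inequality the
ratio \eqref{polar} is at most $4^{k^2/m}\le4^{k\delta}$. Hence $\vo(\Omega_0\cap V)\le\vo(2^\delta E)$, and (b) follows.

To prove (a), write a given $w\in\partial B$ as $w=tA\theta$, where $\theta\in S$ and $1-10\delta\le t\le1$. Choose $\theta'$ as in \eqref{contact}. By the
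definition of $H$ and $h$ there is an $x\in X(A\theta')$ such that $\re x\ge e^{-3\delta}$ and $|x|\le1$. Then $|1-x|^2\le2-2\re x\le6\delta$, and so
$|1/x-1|\le3\rho$. The point $z'=A\theta'/x\in V$ is not in $\Omega$, and
\begin{gather*}
|z'|\le e^{3\delta}R\le(1+15\delta)r,\\
|z'-w|\le R\big(|1/x-1|+|\theta'-\theta|+1-t\big)\le7\rho R\le8\rho r.
\end{gather*}
Let $z$ be the first point on the segment from $0$ to $z'$ that is not in $\Omega$. Then $z\in\partial\Omega$ and $r\le|z|\le|z'|$. Therefore
$z\in(1+\var)B$, and $|z-w|\le15\delta r+8\rho r<10\rho r=r\sqrt\var$.
\end{proof}

Here is how the classical inclusion follows when $\Omega$ is convex and $\var<1/4$. Assume $r=1$. Given $w\in\partial B$, let $z$ be the point
provided by (a). There is a unit vector $e\in V$ such that $\re\langle\zeta,e\rangle<\re\langle z,e\rangle$ for all $\zeta\in\Omega\cap V$. As
$B\subset\Omega$, we have $\re\langle z,e\rangle\ge1$, whence $|z-e|^2\le3\var$ and $|w-e|^2\le8\var$. Thus
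$\re\langle w,e\rangle\ge1-4\var$, and $tw\in\Omega$, $t>0$, implies $t<(1+\var)/(1-4\var)$.

\section{Obstructions}

Most of our examples are built from a homogeneous polynomial $P$ on $\bC^n$ and the bounded balanced pseudoconvex domains
\[
\Omega_R=\{z\in\bC^n:|P(z)|<1,\ |z|<R\}.
\]
The polynomial is found by counting dimensions.

\begin{prop}\label{count}
Let $k\le n$, and let $\cA$ be a set of more than $nk$ multiindices $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\sum\alpha_j=d$. There is a
homogeneous polynomial $P$ of degree $d$ on $\bC^n$ such that for every injective linear $U:\bC^k\to\bC^n$ some monomial $z^\alpha$,
$\alpha\in\cA$, occurs in $P(Uz)$ with nonzero coefficient.
\end{prop}

\begin{proof}
For fixed $U$ the map $P\mapsto P\circ U$ is onto $\cP_d$. Hence the pairs $(U,P)$ for which all the coefficients in question vanish
form a vector bundle over the $nk$ dimensional manifold of injective $U$, with fibers of codimension $>nk$ in the space of all $P$.
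The total space has smaller dimension than the space of all $P$, and cannot project onto it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(b)]
Let $d=k$, and let $\cA$ consist of those $\alpha$ with $\sum\alpha_j=k$ for which
\[
\alpha_1+\dots+\alpha_j\ge j,\qquad j=1,\dots,k.
\]
(The choice is suggested by the Hilbert--Mumford criterion.) These are counted by the Catalan number
\[
\frac1{k+1}\binom{2k}k>\frac{4^k}{2k(k+1)}\ge\frac{4^k}{3k^2}\ge nk.
\]
Take $P$ from Proposition \ref{count}, and write $P(Uz)=\sum c_\alpha(U)z^\alpha$. By compactness there is a $c>0$ such that
$\max_{\alpha\in\cA}|c_\alpha(U)|\ge c$ for all isometric embeddings $U$.

Any $k$ dimensional ellipsoid $E$ is the image of the unit ball under $U\diag(a_1,\dots,a_k)$, with $U$ isometric and
$a_1\ge\dots\ge a_k>0$. If $E\subset\Omega_R$, Cauchy's estimates give $|c_\alpha(U)|a^\alpha\le k^{k/2}$. But for $\alpha\in\cA$
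\[
\log\frac{a^\alpha}{a_1\cdots a_k}=\sum_{j=1}^{k-1}(\alpha_1+\dots+\alpha_j-j)\log\frac{a_j}{a_{j+1}}\ge0.
\]
Therefore $a_1\cdots a_k\le k^{k/2}/c$, and $\vo E$ is bounded independently of $E$ and $R$.

On the other hand, for isometric $U$ the volume of $\Omega_R\cap U\bC^k$ is a fixed multiple of
\[
\int_S\min\big(|P(U\theta)|^{-2},R^{2k}\big)\,d\sigma(\theta).
\]
This is continuous in $U$ and increasing in $R$. It tends to infinity as $R\to\infty$, because $P\circ U$ vanishes somewhere on $\bP_{k-1}$, and the
reciprocal of a holomorphic function is not square integrable near a zero. By Dini's theorem the divergence is uniform in $U$. Hence
$\Omega=\Omega_R$ will do for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
(a) The polydisc has gauge $h(z)=\max|z_j|$. Write the maximal ellipsoid in the section as the image of the unit ball under $A\in L$. Then
$h(A\theta)=\max_j|\langle\theta,a_j\rangle|$ with $n$ vectors $a_j\in\bC^k$, $|a_j|\le1$, and
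$\int_Sh(A\theta)^{-2k}\,d\sigma\le(1+\var)^{2k}$. By Jensen's inequality the nonnegative function $-\log h(A\theta)$ has integral $\le\var$.
Hence $h(A\theta)\ge e^{-2\var}$ on at least half of $S$, and
\[
1/2\le n\,\sigma\{|\theta_1|\ge e^{-2\var}\}=n(1-e^{-4\var})^{k-1}\le n(4\var)^{k-1}.
\]

For the other two parts apply Proposition \ref{count} with $k=2$, $d=2n+1$, and $\cA$ consisting of all multiindices but $(d,0)$. We obtain a
$P$ whose restriction to no two dimensional subspace is a multiple of a power of a linear form. Thus on each such subspace $P$ vanishes on at
least two lines, but not identically.

(b) By cutting further, it suffices to treat $k=2$. Suppose there were $R_j\to\infty$, two dimensional subspaces $V_j$, and ellipsoids with
$E_j\subset\Omega_{R_j}\cap V_j\subset TE_j$. We can assume $V_j\to V$. By Hurwitz's theorem $P$ vanishes at unit vectors $x_j,y_j\in V_j$ that
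converge to linearly independent vectors. The convex balanced set $TE_j$ contains $R_jx_j/2$ and $R_jy_j/2$. Hence $E_j$ contains a ball in $V_j$, centered at $0$, whose
radius tends to infinity. Since $|P|<1$ on $E_j$, it follows that $P$ vanishes on $V$, a contradiction. So $\Omega=\Omega_R$ will do for large $R$.

(c) Consider the domains
\[
\{z:|z|<R\}\setminus\{z:|z|\ge1,\ P(z)=0\}\qquad\text{and}\qquad\{z:|z|<R,\ P(z)\ne1\}.
\]
The first is balanced, the second is pseudoconvex. In both cases each $k$ dimensional section has the same volume as a ball of radius $R$. In the first
case each section misses a unit vector. In the second, since the maximum of $|P|$ over the unit sphere of $V$ has a positive lower bound independent of $V$, each
section misses a vector whose length is bounded independently of $V$ and $R$. In either case the shortest half axis of an inscribed ellipsoid is bounded,
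and the others are $\le R$. Therefore the volume ratio of every section is at least $\text{const}\,R^{1/k}$.
\end{proof}

We end with the example promised in the introduction. Let $P=\sum z_j^2$ and $R>1$. The unit ball is inscribed in $\Omega_R$, and touches
$\partial\Omega_R$ along the real unit sphere. The invariant measure of mass $n$ on this sphere satisfies the criterion of \cite[Theorem 1.1]{L26}, so
the ball is a maximal ellipsoid for every $R$. Yet if $k\ge2$, on almost every $k$ dimensional $V$ the form $P$ is nondegenerate. Its discriminant then bounds the volumes of
the ellipsoids in $\Omega_R\cap V$, while $\vo(\Omega_R\cap V)\to\infty$ as in the proof of Theorem \ref{threshold}(b). Thus
$\vr(\Omega_R\cap V)\to\infty$ as $R\to\infty$, for almost every $V$, no matter how large $n$ is.

\end{document}
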